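# Typical solutions of the Ohta–Kawasaki model miss the global energy minimizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether solutions of the Ohta–Kawasaki diblock copolymer equation that start near the homogeneous state find the global energy minimizer. We prove in two unbounded parameter regimes that typically they do not. The first regime has zero mass and covers two thirds of the range of $\sigma\epsilon^2$ in which the homogeneous state is unstable. On intervals, and on almost every flat torus of dimension two or three, typical solutions then converge to an explicitly identified lamellar state, which is a local but not a global minimizer. The second regime is the sharp interface scaling $\sigma=\gamma\epsilon$ in one dimension, with any spinodal mass and with polynomially weak random perturbations. There the ratio of the energy to its minimum diverges as $\epsilon\to0$, uniformly up to time $\exp(\epsilon^{-1/4})$. The proofs use no computer assistance.

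## 1 Introduction

The purpose of this paper is to determine the fate of typical solutions of the *Ohta–Kawasaki diblock copolymer model*. Cyranka and Wanner [4] gave a computer-assisted proof, at one parameter combination, that the homogeneous state is joined by heteroclinic orbits both to a local minimizer and to the suspected global minimizer. They were motivated by the question of which outcome is typical, which the existence of orbits does not decide. We answer it for two unbounded families of parameters.

### 1.1 The diblock copolymer model and the main results

Let $F(u)=(1-u^2)^2/4$. The energy of Ohta and Kawasaki [14] is
$$E_{\epsilon,\sigma}[u]=\int_\Omega\Big(\frac{\epsilon^2}{2}|\nabla u|^2+F(u)\Big)dx+\frac\sigma2\|u-\mu\|_{H^{-1}}^2 ,$$
where $\mu$ is the mean of $u$. Its $H^{-1}$ gradient flow is
$$u_t=-\Delta(\epsilon^2\Delta u+u-u^3)-\sigma(u-\mu).\tag{1}$$
We take for $\Omega$ either $(0,1)$ with Neumann conditions, or a flat torus of dimension at most three.

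Much is known about global minimizers; see [13, 18] in one dimension and [17] for the sharp interface energy in higher dimensions. Their dynamical relevance has been studied numerically. Johnson, Sander and Wanner [7] found that most solutions starting near $u\equiv\mu$ share one limit, which usually is not the state of least energy. Politi and Torcini [15] observed that coarsening stops far short of the optimal wavelength. The rigorous results concern individual orbits: those of [4], and two-dimensional trajectories recently enclosed by Lessard and Takayasu [9].

For $\mu=0$, the Fourier mode with wave vector $k\ne0$ grows at the rate $\omega_k=|k|^2-\epsilon^2|k|^4-\sigma$. Instability therefore requires $\sigma\epsilon^2<1/4$. We call $k_*$ *dominant* if $\pm k_*$ are the only maximizers of $\omega_k$. On the interval, and on almost every flat torus, $|k|$ determines $\pm k$. A dominant wave vector then exists for all but countably many $\epsilon$.

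**Theorem 1.1 (Trapping in weak segregation).** *Let $\mu=0$.*

*(a) For arbitrary $\epsilon,\sigma>0$ and every $k$ with $\omega_k>0>\omega_{3k}$, there are exactly two nontrivial equilibria $\pm u_k$ of the form $\sum_{n\text{ odd}}a_n\cos(nk\cdot x)$. There are heteroclinic orbits from $0$ to both.*

*Now fix $s\in[1/12,1/4)$ and let $\sigma=s/\epsilon^2$. Suppose that $\epsilon<\epsilon_0(s,\Omega)$ and that $k_*$ is dominant.*

*(b) Let $v_0\in H^1(\Omega)$ have mean zero and a nonzero $k_*$-th Fourier coefficient. For all sufficiently small $r>0$, the solution starting at $rv_0$ converges to a translate of $u_{k_*}$ (to $\pm u_{k_*}$ on the interval).*

*(c) The state $u_{k_*}$ is a local minimizer, strict up to translations. It is not a global one:*
$$E_{\epsilon,\sigma}[0]-E_{\epsilon,\sigma}[u_{k_*}]\le\Big(1-\frac{1-4s}{3}\Big)\big(E_{\epsilon,\sigma}[0]-\min E_{\epsilon,\sigma}\big).$$

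If $v_0$ is, for example, a nondegenerate Gaussian field, the probability of trapping thus tends to one as $r\to0$. At the parameters of [4], where $s=1/\pi^2$, part (a) gives the connections to the two-layer and three-layer states without computation.

The second theorem treats the scaling $\sigma=\gamma\epsilon$, in which minimizers have a bounded number of sharp interfaces. Here solutions pass through many unstable states, and we add very weak noise. Fix $\nu\ge50$. At each time $n\epsilon^2$, $n\in\mathbb N$, we add to the solution the *kick*
$$\epsilon^\nu\sum_{1\le l\le\epsilon^{-2}}g_{n,l}\cos(l\pi x),\tag{2}$$
where the $g_{n,l}$ are independent and uniform on $[-1,1]$.

**Theorem 1.2 (Trapping in strong segregation).** *Let $\Omega=(0,1)$, $|\mu|<1/\sqrt3$, and $\sigma=\gamma\epsilon$ with $\gamma>0$. Take any initial data of mean $\mu$ with $E_{\epsilon,\sigma}[u_0]\le M$ and $\|u_0-\mu\|_{H^{-1}}\to0$ as $\epsilon\to0$. Then the solution of (1), (2) satisfies, in probability,*
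$$\sup_{t\le\exp(\epsilon^{-1/4})}\|u(t)-\mu\|_{H^{-1}}\to0,\qquad \inf_{t\le\exp(\epsilon^{-1/4})}\frac{E_{\epsilon,\sigma}[u(t)]}{\min E_{\epsilon,\sigma}}\to\infty .$$

### 1.2 Framework for proving trapping

Theorem 1.1 starts from the principle that most small solutions follow the fastest growing mode. Grant [5] established this for the Cahn–Hilliard equation; see also [10]. The main work is to show that the resulting state is stable, uniformly in the size of the domain. We use a Bloch decomposition, as is standard near onset [11], with explicit bounds in place of a small amplitude expansion.

For Theorem 1.2, slow motion theory [1, 3, 19] does not suffice, because it assumes a fixed number of well-separated layers. The coarsening bound of Kohn and Otto [8] allows exactly the wavelength we must exclude. Instead we show that macroscopic coarsening requires the chemical potential to violate a sign condition, and that the total violation is small. Noise enters through a coupling argument modelled on that of Jin et al. [6] for perturbed gradient descent.

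### 1.3 Structure of the paper

Section 2 fixes the setting. Section 3 states three propositions, from which Section 4 derives the theorems. Section 5 verifies the stability estimate. Sections 6–8 establish the bound on the sign condition, and Section 9 lists what remains open.

## 2 Problem formulation and basic setting

We measure length in units of $\epsilon$ and time in units of $\epsilon^2$. With $s=\sigma\epsilon^2$, equation (1) becomes
$$u_t=\Delta p-s(u-\mu),\qquad p=-\Delta u+F'(u).$$
The energy becomes a multiple of $E=E_0+\frac s2\|u-\mu\|^2_{H^{-1}}$, where $E_0=\int\frac12|\nabla u|^2+F(u)$. The equation defines a gradient semiflow in $H^1$ with precompact orbits.

For $\mu=0$, with $\langle\cdot\rangle$ denoting the spatial average,
$$\frac{E[u]-E[0]}{|\Omega|}=\frac12\langle uKu\rangle+\frac14\langle u^4\rangle .$$
Here $K$ is the Fourier multiplier $K(q)=q^2+s/q^2-1$, $q=|k|$, and $\omega_k=-q^2K(q)$.

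For Theorem 1.2 the domain is $(0,L)$ with $L=1/\epsilon$, and $s=\gamma L^{-3}$. We extend $u$ evenly and $2L$-periodically, write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, and set
$$w=\int_0^x(u-\mu),\quad j=p_x,\quad D=\|j\|^2,\quad \xi=\tfrac12u_x^2-F(u),\quad H=\xi+up,\quad\kappa=|p|+|H| .$$
Then
$$w_t=j-sw,\qquad H_x=uj,\qquad \xi_x=-pu_x .\tag{3}$$
We call $g=(|p|+up)_+$ the *sign defect*. It vanishes where $p=0$, and where $u=\pm1$ and $up\le0$.

Time is divided into *blocks* of length $\lfloor L^3\rfloor$. The $C^{16}$ norms of the kicks in two blocks add up to $O(L^{-25})$. This is far below the error terms of Sections 4 and 8, where we omit the kicks. The relation $\lesssim$ allows constants depending on $\mu,\gamma,\nu,M$.

Suppose that $E\le(M+1)L$ at the start of a block. During this block and the next we have $|w|\lesssim L$, $E=E_0+O(1)$ and $E'=-\|w_t\|^2$. Moreover,
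$$|p|\lesssim1+\sqrt{LD},\qquad E_0'\le-\tfrac12D+CL^{-3},\qquad\int_{t_0}D\,dt\lesssim E(t_0)+1,\qquad\int\sqrt D\,dt\lesssim L^2 .\tag{4}$$

## 3 Heteroclinic orbits, stable lamellae, and the sign defect

Let $X_k$ be the closed span of $\cos(nk\cdot x)$, $n$ odd. This space is invariant when $\mu=0$.

**Proposition 3.1 (Dynamics in $X_k$).** *Let $K(|k|)<0<K(3|k|)$. Then $X_k$ contains exactly two nontrivial equilibria $\pm u_k$. Every solution in $X_k$ with energy below $E[0]$ converges to one of them.*

*Proof.* By convexity, $K(n|k|)>0$ for all $n\ge3$. A nontrivial equilibrium $u$ satisfies $\langle uKu\rangle=-\langle u^4\rangle$, so its first coefficient $a$ is nonzero. Every element of $X_k$ therefore has the form $cu+z$, where $z$ contains only higher harmonics. Since $Ku=-u^3$, the second variation $Q(\phi)=\langle\phi K\phi\rangle+3\langle u^2\phi^2\rangle$ satisfies
$$Q(cu+z)=2\langle u^2(cu+z)^2\rangle+\langle u^2z^2\rangle+\langle zKz\rangle ,$$
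which is positive definite.

For fixed $a$, the energy is strictly convex in the higher harmonics. Minimizing over them gives a smooth, even, coercive function of $a$, whose critical points are the equilibria. Its second derivative is negative at $0$ and positive at every other critical point. Hence it has exactly one positive critical point. Convergence follows from the gradient structure. ∎

The two branches of the unstable manifold of $0$ in $X_k$ are exchanged by $u\mapsto-u$. This proves Theorem 1.1(a).

**Proposition 3.2 (Stability of the dominant lamella).** *Let $\beta=1-4s\in(0,2/3]$. If $|k|$ is close enough to $1/\sqrt2$, the second variation at $u_k$ is nonnegative on every flat torus carrying $u_k$, and it vanishes only on multiples of $k\cdot\nabla u_k$. For $|k|=1/\sqrt2$ one has $\langle u_k^4\rangle\le\beta^2/(6-4\beta/7)$.*

**Proposition 3.3 (Smallness of the sign defect).** *Consider a block that starts with $E\le(M+1)L$. With conditional probability at least $1-\exp(-cL^{0.3})$, the following statements hold in this block.*

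*(i) There is a set $\mathcal B$ of times with $|\mathcal B|\le L^{1.9}$ and the following property. If $t\notin\mathcal B$, $D\le L^{-1/2}$ and $\|w\|\sqrt D=o(L)$, then $E(t)=o(L)$, uniformly.*

*(ii) If $E(t_0)\le eL$ with $e\lesssim1$, then the space-time integral of $g$ from $t_0$ to the end of the block is $\lesssim L^3(\sqrt e+1/\log L)$.*

## 4 Proof of the main results

*Proof of Theorem 1.1(b), (c).* As $\epsilon\to0$, the rescaled wave vectors become dense. Thus $|k_*|\to1/\sqrt2$, and Propositions 3.1 and 3.2 apply.

**First step: stability.** The linearization at $u_{k_*}$ is self-adjoint in $H^{-1}$, has compact resolvent, and is nonpositive. On a torus its kernel is tangent to the circle of translates. On the interval the kernel is trivial, because the translation mode is odd. This gives local minimality. By the generalized principle of linearized stability [16], nearby solutions converge to a translate. The set $\mathcal W$ of initial data with such a limit is therefore open. It contains $X_{k_*}\cap\{E<E[0]\}$.

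**Second step: selection.** Let $v_*$ be the dominant component of $v_0$. After a translation, $v_*\in X_{k_*}$. Let $u$ and $v$ be the solutions starting at $rv_0$ and $rv_*$. Put $\omega=\omega_{k_*}$ and $\rho(t)=re^{\omega t}$, and choose $\omega'\in(0,\omega)$ above all other growth rates.

The linear semigroup composed with $\Delta$ has norm $\lesssim(1+t^{-3/4})e^{\omega t}$ from $L^2$ to $H^1$. While $\rho$ is below a small constant $\rho_0$, Duhamel's formula gives $\|u\|_{H^1}\lesssim\rho$, $v=\rho v_*+O(\rho^3)$, and
$$\|u-v\|_{H^1}(t)\lesssim re^{\omega't}+\int_0^t\big(1+(t-\tau)^{-3/4}\big)e^{\omega(t-\tau)}\rho(\tau)^2\|u-v\|_{H^1}(\tau)\,d\tau .$$
A continuity argument yields $\|u-v\|_{H^1}\lesssim re^{\omega't}$. At the time when $\rho=\rho_0$, this tends to zero with $r$. By parabolic smoothing, $v$ then lies in a fixed compact subset of $X_{k_*}\cap\{E<E[0]\}$. So $u$ lies in $\mathcal W$ for small $r$.

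**Third step: energy.** Per unit volume, $E[0]-E[u_{k_*}]=\frac14\langle u_{k_*}^4\rangle\le\beta^2/(24-16\beta/7)+o(1)$. A single cosine of optimal amplitude with $|k|\to s^{1/4}$ lowers the energy by
$$\frac{K(s^{1/4})^2}6=\frac{\beta^2}{6(1+\sqrt{1-\beta})^2}\ge\frac{\beta^2}{6(2-\beta/2)^2}.$$
Since $6(2-\beta/2)^2<(1-\beta/3)(24-16\beta/7)$, part (c) follows. ∎

*Proof of Theorem 1.2.* There are at most $\exp(L^{1/4})$ blocks. We may assume that the conclusions of Proposition 3.3 hold in each block that starts with $E\le(M+1)L$.

**First step: the energy density becomes small.** Let $\vartheta=\max\{\|w(0)\|^2/L^3,L^{-1/20}\}$, which tends to zero. We have $\|w(t)\|^2\lesssim\vartheta L^3+tL$. The integral of $1/t$ over $[\vartheta L^2,\sqrt\vartheta L^2]\setminus\mathcal B$ is $\gtrsim\log(1/\vartheta)$. By (4), this set contains a time $t_0$ with $D\lesssim L/(t_0\log(1/\vartheta))$. Hence $\|w\|=o(L^{3/2})$ on $[0,t_0]$, and (i) gives $E(t_0)=o(L)$.

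Every later block contains a time outside $\mathcal B$ with $D\lesssim L^{-2}$. By (i) and induction, $E=o(L)$ uniformly for $t\ge t_0$. By (ii), $\iint g=o(L^3)$ in every block after time $t_0$.

**Second step: a barrier.** Let $\bar w(x)=w(Lx)/L$ and $\mathcal K=\{z\in H^1_0(0,1):|z'+\mu|\le1\}$. This convex set is compact in $L^2$, and $\operatorname{dist}(\bar w,\mathcal K)=o(1)$ for $t\ge t_0$. Define the Moreau-type envelope
$$\Psi(z)=\max_{y\in\mathcal K}\Big((z,y)-\tfrac14\|y\|^2\Big)-\tfrac12\|z\|^2 .$$
The maximizer $z^*$ is the projection of $2z$ onto $\mathcal K$, and $\nabla\Psi=z^*-z$. Put $\Gamma(z)=(z^*-z,z)$. For $z\in\mathcal K$,
$$\tfrac14\|z\|^2\le\Psi(z)\le\tfrac12\|z\|^2,\qquad\Gamma(z)\ge\|z^*-z\|^2 .$$
Since $(u-\tilde u)p\le g$ whenever $|\tilde u|\le1$, equation (3) and an integration by parts give
$$\frac d{dt}\Psi(\bar w)\le L^{-3}\Big(\int g\,dx-\gamma\,\Gamma(\bar w)\Big).\tag{5}$$

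We claim that $\Gamma$ has only countably many zeros $z$ in $\mathcal K$. At a zero, $z$ maximizes $(z,\cdot)$ over $\mathcal K$. Let $v'=-z$. Then $z'+\mu$ maximizes $\int v\tilde u$ among all $|\tilde u|\le1$ of mean $\mu$. After adding a constant to $v$, we get $-v''=\operatorname{sgn}v-\mu$ wherever $v\ne0$. So $\frac12v'^2+|v|-\mu v$ is constant. Either $v\equiv0$, or $v$ is periodic with a period that determines this constant. The conditions $v'(0)=v'(1)=0$ leave countably many choices.

The values of $\Psi$ at these zeros form a countable compact set. Arbitrarily close to $0$ there is thus an interval $[a,b]$, $0<a<b$, that avoids them. By compactness, $\Gamma\ge c>0$ wherever $\Psi\in[a,b]$ in some neighborhood of $\mathcal K$. If $\Psi(\bar w)$ crossed from $a$ to $b$ in a time $\tau L^3$, then (5) would give
$$b-a\le o(1)(1+\tau)-c\gamma\tau ,$$
which is impossible for large $L$. Hence $\|\bar w\|=o(1)$ throughout. This is the first assertion.

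**Third step: the energy ratio.** A single transition layer shows that $\min E\lesssim1$. Suppose that $E(t)$ stayed bounded along a sequence of times, with $L\to\infty$. By Modica–Mortola compactness [12], a subsequence of $u(t,L\,\cdot)$ would converge in $L^1$ to a function with values $\pm1$. This contradicts $\bar w\to0$. ∎

## 5 Verifying the stability of the dominant lamella

We prove Proposition 3.2, first for $q=|k|=1/\sqrt2$. Put $K_n=K(|n|q)$. Then $K_1=-\beta/2$ and $K_n>n^2/2-1\ge7n^2/18$ for $n\ge3$. All indices $n$ are odd.

**Harmonics.** Write $u=a\cos\theta+h$, where $\theta=k\cdot x$, $a>0$ and $h=\sum_{n\ge3}a_n\cos n\theta$. Let $b=\sum_{n\ge3}K_na_n^2/a^2$. Test $Ku+u^3=0$ with $u$ and with $h$, and use the monotonicity of the cube:
$$\langle u^4\rangle=\tfrac14\beta a^2-\tfrac12ba^2,\qquad K_3a_3^2\le ba^2\le\tfrac14a^3|a_3| .$$
Hence $|a_3|\le a^3/14$ and $b\le a^4/56$. From $\langle u^4\rangle\ge a^4/4$ we get $a^2\le\beta$. Convexity gives $\langle u^4\rangle\ge\frac38a^4-\frac12a^3|a_3|$. Therefore
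$$a^2\le\frac{\beta}{3/2-\beta/7},\qquad b<\frac{\beta^2}{110}\le\frac\beta{165},$$
and the stated bound on $\langle u^4\rangle$ follows.

**Bloch decomposition.** Multiplication by $u^2$ shifts wave vectors by even multiples of $k$. Hence $Q$ splits over classes of wave vectors $(n+t)k+k_\perp$, where $k_\perp\perp k$ and, by symmetry, $0\le t\le1$. The matrix of each class is real, so we may take real coefficients $\phi_n$.

Let $\tilde K(r)=\min_{r'\ge r}K(r')$, which equals $K(r)$ for $r\ge s^{1/4}$. Then
$$Q\ge Q_0+\sum_n\Delta_n\phi_n^2,\qquad\Delta_n=\tilde K(|n+t|q)-K_n ,$$
where $Q_0$ is the form for $t=0$, $k_\perp=0$. The inequality is strict if $t=0$ and $k_\perp\ne0$.

Write $\phi_{\pm1}=e\pm c$. Up to higher harmonics, the real part of $\sum\phi_ne^{in\theta}$ is $(2e/a)u$ and its imaginary part is $-(2c/a)u_\theta$. We use $(K+3u^2)u=2u^3$ and $(K+3u^2)u_\theta=0$. For a function $z$ containing only higher harmonics we also have $\langle u^3z\rangle=-\langle zKh\rangle$ and $Q(z)\ge\langle zKz\rangle$. Completing squares gives
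$$Q_0\ge(2\beta-12b)e^2+\sum_{|n|\ge3}K_n(\phi_n-\zeta_n)^2,\qquad\zeta_{\pm n}=(3e\pm nc)\frac{a_n}a .$$
This settles the case $t=0$.

**Higher modes.** For $|n|\ge3$, the minimum of $K_n(\phi_n-\zeta_n)^2+\Delta_n\phi_n^2$ is $K_nm_n\zeta_n^2$, where
$$m_n=\frac{\Delta_n}{K_n+\Delta_n}=\frac{\Delta_n}{K_n}-\frac{\Delta_n^2}{K_n(K_n+\Delta_n)} .$$
For $n\ge3$ we have $\Delta_n+\Delta_{-n}\ge0$, $|\Delta_{\pm n}|\le t(n\pm t/2)$ and $K_n+\Delta_{\pm n}\ge(n\pm t)^2/2-1$. Hence
$$n^2(m_n+m_{-n})\ge-\tfrac{18}7\big(\tfrac{18}7+\tfrac{25}4\big)t^2\ge-23t^2,\qquad6n|m_n-m_{-n}|\le6\big(\tfrac{18}7+\tfrac{15}2\big)t\le61t .$$
It follows that
$$Q\ge(2\beta-66b)e^2-54bt^2c^2+\Delta_1\phi_1^2+\Delta_{-1}\phi_{-1}^2 .$$

**The two remaining modes.** Since $\beta\le2/3$,
$$\frac{K(q\sqrt y)-K_1}\beta=\frac{(y-1)^2}{2\beta y}+\frac{y-1}{2y}\ge\psi(y):=\frac{3y-4+1/y}4 .$$
Thus $Q/\beta\ge\frac25(\phi_1+\phi_{-1})^2+d_+\phi_1^2-d_-\phi_{-1}^2$, with the increasing functions
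$$d_+(t)=\psi((1+t)^2)-\frac{t^2}6,\qquad d_-(t)=\frac{t^2}6-\min_{y\ge(1-t)^2}\psi(y).$$
This form is positive definite if $1/d_--1/d_+>5/2$.

For $0<t\le t_*=1-3^{-1/4}$ we have $d_+\ge t+\frac43t^2-t^3$ and $d_-\le t-\frac43t^2-t^3$. So $1/d_--1/d_+\ge8/3$. For $t\ge t_*$ we have $d_-\le0.134+t^2/6$, which gives the following bounds.

| range of $t$ | $d_-\le$ | $d_+\ge$ | $1/d_--1/d_+\ge$ |
|---|---|---|---|
| $[t_*,0.4]$ | 0.161 | 0.30 | 2.87 |
| $[0.4,0.75]$ | 0.228 | 0.57 | 2.63 |
| $[0.75,1]$ | 0.301 | 1.28 | 2.54 |

Hence $Q\gtrsim e^2+t^2c^2$, uniformly in $t\in[0,1]$.

Finally, let $q$ vary slightly. The bound on $b$ and the constants $23$ and $61$ have slack, and they persist. The sum $\Delta_1+\Delta_{-1}$ changes by $o(1)t^2$, and the difference $\Delta_1-\Delta_{-1}$ by $o(1)t$. So the last inequality persists as well. ∎

## 6 Almost stationary profiles

The rest of the paper proves Proposition 3.3. Fix $\mu_1$ with $\max\{|\mu|,1/2\}<\mu_1<1/\sqrt3$. We call $x$ an *interface point* if $|u(x)|\le\mu_1$. A *gap* is an interval between consecutive zeros of $u$. From now on $\theta(x)=\tanh(x/\sqrt2)$.

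**Lemma 6.1 (Local structure).** *There is a constant $\kappa_0>0$ with the following properties.*

*(a) $|u|^3+|u_x|+|u_{xx}|\lesssim1+\sup|p|$, with the supremum taken over a unit neighborhood. If $|u(x)|\le C$, then $|p(x)|\lesssim1+\int_{x-1}^{x+1}|j|$.*

*(b) Suppose that $\pm u>1/2$ and $|p|\le\kappa_0$ on $[x-\rho,x+\rho]$, $\rho\ge2$. Then $u(x)=\pm1+p(x)/2+O(p(x)^2)$ and $u_x(x)=0$, both up to errors $O(\operatorname{osc}p+e^{-c\rho})$.*

*(c) Suppose that $\kappa\le k\le\kappa_0$ on an interval, and stay at distance $C\log(1/k)$ from its ends. There all zeros are simple, every interface point is within distance $C$ of a zero, and all gap lengths satisfy $e^{-\sqrt2\ell}\lesssim k$. Between zeros, $u=\pm\theta(x-h)+O(\sqrt k)$, where $h$ is the nearest zero. Suppose in addition that $\kappa\ge k/4$ and that $p,H$ oscillate by $o(k)$. Then one of any two adjacent gaps has $e^{-\sqrt2\ell}\gtrsim k$ and contains a critical point with $|u_{xx}|\gtrsim\sqrt k$.*

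*(d) Suppose that $|u|\le C$ and $p,H\ge k>0$ within distance $C'\log(2+1/k)$ of $x$. Then $u(x)>1$.*

*Proof.* Part (a) is the Keller–Osserman comparison for $-u_{xx}+F'(u)=p$. It applies because $F'$ is cubic and monotone up to a bounded error.

For (b), let $u_*$ be the root of $F'=p(x)$ near $\pm1$. Then $u-u_*$ solves $-z''+cz=p-p(x)$ with a uniformly positive coefficient $c$, and the maximum principle applies.

For (c), put $b=1-|u|$. Comparison gives $b\ge-Ck$. Also $u_x^2=2F+2\xi$ with $|\xi|\lesssim k$. So $u$ is strictly monotone where $b\ge C\sqrt k$, and integration gives $u=\pm\theta(x-h+O(k/b^2))$ there. This region extends a distance $2^{-3/2}\log(1/k)+O(1)$ to either side of the zero $h$. The first assertions follow.

In the rest of a gap of sign $\pm$ we have $\xi=H\mp p+O(k^{3/2})$. Since $\max|H\mp p|=\kappa$, we have $|\xi|\ge k/8$ there for one of the two signs. As $u$ must turn, $\xi$ is negative. Hence $b\gtrsim\sqrt k$ and $b''\gtrsim\sqrt k$, so this part of the gap has bounded length.

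For (d), suppose that $u(x)\le1$, and move in a direction in which $u$ does not increase. While $0\le u\le1$ we have $-u_{xx}\ge k+u(1-u^2)$. For $u\le0$ we have $u_x^2\ge2F+2k$. So $u$ falls below $-C$ within the stated distance, a contradiction. ∎

The local energy is almost a multiple of the layer energy $c_0=2\sqrt2/3$.

**Lemma 6.2 (Quantization).** *If $D\le1/L$, then $\operatorname{dist}(E_0,c_0\mathbb Z)\lesssim\int(|\xi|+p^2)$.*

*Proof.* We may assume that the right side is small. Since $p$ and $\xi$ are uniformly Hölder continuous, $\kappa\le\kappa_0$ everywhere and Lemma 6.1(c) applies. Choose a critical point $x_i$ in every gap, taking $0$ and $L$ in the outer ones.

On $[x_i,x_{i+1}]$ let $\varsigma$ be the sign of $u_x$ at the zero, and put $a=u_x-\varsigma(1-u^2)/\sqrt2$. The energy of this interval is
$$c_0+\tfrac12\int a^2+O\big(|\xi(x_i)|+|\xi(x_{i+1})|\big).$$
We have $a_x=\sqrt2\varsigma ua-p$, and $a^2=2|\xi|$ at both ends. Integrating from the ends toward the zero, which is the stable direction, gives $\int a^2\lesssim\int p^2+|\xi(x_i)|+|\xi(x_{i+1})|$.

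On $I=[x_i-1,x_i+1]$, Gronwall's inequality gives $|u_x|\lesssim|\xi(x_i)|^{1/2}+\|p\|_{L^2(I)}$. By (3), $|\xi(x_i)|\lesssim\int_I(|\xi|+p^2)$. Now sum over $i$. ∎

We choose constants $1\ll A\ll B\ll1/\alpha$, in this order, and put $R=L^\alpha$. The letter $P$ denotes powers of $R$ whose exponents depend only on $A$ and $B$. Thus $P\le L^{1/100}$. The *bulk* is $[L^{1/4},L-L^{1/4}]$. It always contains an interface point, because $u$ has mean $\mu$ and $\int u^4\lesssim L$. Let
$$\delta(x)=L^{-2}+\int_{|y-x|\le2R^B}|j|\,dy .$$

**Definition 6.3 (Unstable points).** An interface point $x_0$ in the bulk is *quiet* if $\delta(x_0)\le1$ and $\kappa(x_0)\ge R^{3B}\delta(x_0)$. A quiet point is called

- *strongly unstable* if $\kappa(x_0)\ge R^{-A}$;
- *weakly unstable* if $\kappa(x_0)<R^{-A}$, the two gaps adjacent to the nearest zero have length at most $R$, and the $\lceil R^3\rceil$ gaps on either side of this zero have length at most $R^4$.

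Within distance $R^B$ of a quiet point, $u$, $p$ and $H$ are bounded, and $p,H$ oscillate by $O(R^{-3B}\kappa)$.

## 7 Escape from unstable profiles

**Lemma 7.1 (Escape).** *Let $x_0$ be unstable at time $t_0$. Put $\kappa=\kappa(x_0)$, $\tau=R^B/\kappa$ and $W=[x_0-R^B,x_0+R^B]$. Given the past, with probability at least $1/3$,*
$$\int_{t_0}^{t_0+\tau}\big(\|j\|_{L^2(W)}+\|j\|^2_{L^2(W)}\big)dt\ge R^{-B}.\tag{6}$$

*Proof.* **First step: coupling.** Let $t_1=\lceil t_0+R^{20}\rceil$ and $\eta=L^{-\nu}$. Let $\Pi$ truncate sine series at degree $L^2$. We shall choose $z$ with $\|z\|\le P$, depending only on the kicks before $t_1$. Let $\tilde w$ be the solution that has the same kicks as $w$ and is, in addition, displaced by $\eta^2\Pi z$ at time $t_1$.

This displacement changes the law of the kick at $t_1$ by $O(\eta L^4)$ in total variation. It therefore suffices to show that (6) cannot fail for both $w$ and $\tilde w$. Suppose that it does.

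**Second step: both solutions hardly move.** Since $\tau\le L^2R^{-2B}$, equation (3) gives $\|w(t)-w(t_0)\|_{L^2(W)}\lesssim R^{-B}$. Local means of $u$ thus stay bounded. By Lemma 6.1(a), $|p|+|u_x|+|u_{xx}|\lesssim1+\|j\|_{L^2(W)}$ inside $W$. For a unit-scale cutoff $\varphi$,
$$\frac d{dt}\int\varphi\big(\tfrac12u_x^2+F\big)=-\int(\varphi p-\varphi'u_x)_x\,w_t ,$$
and the right side has a bounded time integral.

So $u$ stays locally bounded in $H^1$. By interior parabolic regularity it is bounded in $C^{12}$ for $t\ge t_0+1$. By interpolation, $w(t)-w(t_0)$ is $O(R^{-B/3})$ in $C^2$ on the middle half of $W$. The same holds for $\tilde w$.

**Third step: a growth criterion.** Let $\mathcal A\le1$ be self-adjoint and $0<\lambda\le1$. Suppose that $(\mathcal Aa,a)\ge\lambda\|a\|^2$ initially, and that
$$\|a'-\mathcal Aa\|\le R^{-1}\lambda\,(\|a\|+\|\mathcal Aa\|).\tag{7}$$
Let $\rho$ be the Rayleigh quotient of $a$, and $m=\|(\mathcal A-\rho)a\|/\|a\|$. While $\rho\ge0$,
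$$\rho'\ge m^2-CR^{-2}\lambda^2,\qquad(\log\|a\|)'\ge\rho-R^{-1}\lambda(2+m).$$
Over a time $\sqrt R/\lambda$ we therefore have $\rho\ge\lambda/2$ and $\int m^2\lesssim1$. So $\|a\|$ grows by a factor of at least $\frac12e^{\sqrt R/3}$.

We apply this to a localized difference of $w$ and $\tilde w$. Its initial size is polynomial in $1/L$, so errors $O(L^{-\infty})$ are harmless in (7). Such growth contradicts the second step.

**Fourth step: strongly unstable points.** At time $t_0$, let $q(f)=\int f'^2+F''(u)f^2$. We first find $f$ supported within distance $CR^{2A}$ of $x_0$, with $|f|\lesssim1$ and $q(f)\le-cR^{-A}$.

If $\kappa\le\kappa_0/2$, Lemma 6.1(c) provides a nearby critical point $x_1$ with $b=|u_{xx}(x_1)|\gtrsim R^{-A/2}$. Otherwise, by compactness, $u$ is locally close to a bounded entire solution with constant $p$ and with $\kappa>0$. If this solution is constant, then $F''<0$ there and a wide bump serves as $f$. If it is not constant, it is not monotone, since monotone solutions have $\kappa=0$. We then find $x_1$ with $b\gtrsim1$.

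Given $x_1$, we use the classical test function built from $u_x$; compare [2]. Let $f=\varphi|u_x|+t\psi$, where $\varphi$ is a cutoff of scale $R^{2A}$ and $\psi\ge0$ is a unit bump with $\psi(x_1)=1$. The identity $-u_{xxx}+F''(u)u_x=j$ and Kato's inequality give
$$q(f)\le CR^{-2A}+C\delta(x_0)-4bt+Ct^2 .$$
Take $t=cb$.

Subtract from $f$ a disjoint bump of width $R^{6A}$ with the same integral. This raises $q$ by $O(R^{-2A})$. Let $z$ be the compactly supported primitive. Then $\|z\|_{H^2}\lesssim R^{5A}$ and $q(z')\le-cR^{-A}$. The truncation $\Pi$ does not increase $\|z''\|$, and it changes $z$ by $O(P/L)$ in $H^1$.

Let $\chi$ be $\exp(-R^{1-B}\sqrt{1+(x-x_0)^2})$, cut off at distance $R^B/2$, where it is $O(L^{-\infty})$. Put $a=\chi(\tilde w-w)$ and $\mathcal A=-\partial^4+\partial F''(u(t_0))\partial$, with the coefficient extended boundedly in $C^1$ outside $W$. The initial Rayleigh quotient exceeds $\lambda=R^{-12A}$. By the second step,
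$$\|a'-\mathcal Aa\|\lesssim R^{-B/3}\|a\|_{H^4}+O(L^{-\infty}).$$
This implies (7), and the third step gives the contradiction.

**Fifth step: coordinates near a weakly unstable point.** Here $\kappa$ may be much smaller than $1/P$, so we use layer coordinates as in [1, 3]. In this step and the next, the exponent $C$ in $R^C$ does not depend on $A$ or $B$.

Let $h_i^0$, $|i|\le n=\lceil R^3\rceil$, be the zeros from Definition 6.3. We may assume that $u$ increases at $h_0^0$. For $y=(y_i)_{-n\le i<n}$, extended by zero, put
$$h_i=h_i^0-\tfrac12(-1)^i(y_i-y_{i-1}),\qquad U_y=\sum_i(-1)^i\theta(x-h_i).$$
Let $W_0$ be the primitive of $U_0$ that equals $w(t_0)+\mu x$ at $h_0^0$, and let $W_y=W_0+\int_{-\infty}^x(U_y-U_0)$. Then
$$\zeta_i:=\partial_{y_i}W_y=\tfrac12\big(\theta(x-h_i)-\theta(x-h_{i+1})\big).$$
Write $I_i=(h_i,h_{i+1})$, $\ell_i=|I_i|$ and $m_i=e^{-\sqrt2\ell_i}$. For small $y$, Lemma 6.1(c) gives $m_i\lesssim\kappa$ for all $i$. It also gives $m_{k-1}+m_{k+1}\gtrsim\kappa$ for some $k\in\{-1,0\}$. We need three facts.

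*The residual and the metric.* Let $N(v)=v_{xxxx}-F'(v_x)_x$, and let $J_y$ be its linearization at $W_y$. Every term of $N(W_y)$ contains the tails of two different layers. Hence $N(W_y)$ and its derivatives, including $J_y\zeta_i$, are $O(\kappa)$. Derivatives with respect to $y_i$ decay exponentially beyond the gaps neighboring $I_i$. The Gram matrix is $G_{il}=(\zeta_i,\zeta_l)=\ell_i\delta_{il}+O(e^{-|i-l|})$.

*The reduced energy.* Let $\mathcal E(y)$ be the energy $E_0$ of $U_y$ on $\mathbb R$. Near an increasing layer, translated to $h_i=0$, the chemical potential of $U_y$ is to leading order $6(1-\theta^2)(m_ie^{\sqrt2x}-m_{i-1}e^{-\sqrt2x})$. Integrating against $-\theta'$ gives
$$\partial_{h_i}\mathcal E=-16(m_i-m_{i-1})+o(\kappa).$$
By symmetry the same holds for decreasing layers, and by analyticity the expansion can be differentiated. Hence
$$\partial_{y_k}^2\mathcal E(0)=-4\sqrt2(m_{k-1}+m_{k+1})+o(\kappa)\le-c\kappa .\tag{8}$$

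*Coercivity.* For $f$ supported between the outer layers,
$$\sum_i\sup_{I_i}|f|^2+\|f_x\|_{H^1}^2\lesssim R^4(J_yf,f)+\sum_i\ell_i^{-2}(f,\zeta_i)^2 .\tag{9}$$
To see this, write $f_x=\sum c_i\theta'(x-h_i)+r$, with $r$ orthogonal to each $\theta'(x-h_i)$. The spectral gap of a single layer and a partition of unity give
$$(J_yf,f)\ge c\|r\|_{H^1}^2-C\sqrt\kappa\sum c_i^2 .$$
Let $f_i$ be the value of $f$ at the midpoint of $I_i$. Let $\rho_i=\int_{I_i}|r|$, so that $\sum\rho_i^2\lesssim R^4\|r\|^2$. Integrating $f_x$ bounds the sequences $(c_i)$ and $(\sup_{I_i}|f|)$ in $\ell^2$ by $(f_i)$ and $(\rho_i)$. Finally, $f_i$ differs from $(f,\zeta_i)/\ell_i$, in $\ell^2$, by $O(|(\rho_i)|)+o(|(f_i)|)$, because $\min\ell_i\to\infty$. This proves (9).

Now fix $|i_0|\le n/2$. Let $\chi$ be a weight with values $\chi_i=\exp(-R^{-5/2}|i-i_0|)$ at $h_i^0$, and with $|(\log\chi)'|+|(\log\chi)''|\lesssim R^{-5/2}/\ell_i$ on $I_i$. It is $O(L^{-\infty})$ near the outer layers, and we suppress errors of that size.

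Apply (9) to $\chi f$. In $(J_yf,\chi^2f)-(J_y\chi f,\chi f)$ the terms of first order in $\log\chi$ cancel. The remainder is $O(R^{-5})$ times the left side of (9). Moving $\chi$ out of $(\chi f,\zeta_i)$ causes an error of the same size. Therefore
$$(J_yf,\chi^2f)\ge R^{-9}\|\chi f\|_{H^2}^2-R^C\sum\chi_i^2(f,\zeta_i)^2 .\tag{10}$$

**Sixth step: dynamics near a weakly unstable point.** From $w+\mu x$ subtract the kicks received since $t_0$, and glue the result to $W_0$ at the outer layers. The resulting function $v$ solves $v_t=-N(v)+b$, where $b=O(L^{-2})$ away from the outer layers.

By Lemma 6.1(c) and the second step, $\|v-W_0\|\le R^{C-A/2}$. So we can write $v=W_y+f$ with $(f,\zeta_i)=0$ for all $i$. For $t\ge t_0+1$ we have $|y|+\|f\|_{C^3}\le R^{-A/3}$. The equations are
$$\sum_l\big(G_{il}-(f,\partial_l\zeta_i)\big)y_l'=-\partial_i\mathcal E-(f,J_y\zeta_i)-(3U_yf_x^2+f_x^3,\partial_x\zeta_i)+(b,\zeta_i),\tag{11}$$
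$$f_t=-J_yf-N(W_y)+(3U_yf_x^2+f_x^3)_x+b-\sum_ly_l'\zeta_l .\tag{12}$$
By exponential localization, the couplings in these equations are bounded by $R^C$ in the weighted norms.

Test (12) with $\chi^2f$. By (10) and (11),
$$(\|\chi f\|^2)'\le-R^{-9}\|\chi f\|^2+R^C\kappa^2 .$$
Thus $\|\chi f\|\le R^C\kappa$ for $t\ge t_1$. Varying $i_0$ and interpolating with the $C^{12}$ bound, we get $\|f\|_{C^2}\le R^C\kappa^{3/4}$ on the gaps $|i|\le n/2$.

For the components $|i|\le n/3$, equation (11) now reads $y'=-G(0)^{-1}\nabla\mathcal E(0)+O(R^{C-A/3}\kappa)$. Integrate this over a time $1/\kappa$ and recall that $|y|\le R^{-A/3}$. This bounds the constant term, so $y_i'=O(R^{C-A/3}\kappa)$ for these $i$. All of this also holds for $\tilde w$, from which we subtract the same kicks.

Choose $z=\zeta_k(y(t_1))$ and $i_0=k$. This function is analytic in a strip and exponentially small at the boundary, so $\Pi z=z+O(L^{-\infty})$. Put $a_i=\chi_i(\tilde y_i-y_i)$ and $\phi=\|\chi(\tilde f-f)\|$. At time $t_1$,
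$$a=\eta^2\big(e_k+O(R^C\kappa^{3/4})\big),\qquad\phi\le R^C\kappa^{3/4}|a| .$$

Subtract the two copies of (12). The terms containing $\tilde y-y$ have coefficients $O(R^C\kappa^{3/4})$. So do the defects $(\tilde f-f,\zeta_i(y))$ in (10). Subtract also the two copies of (11). There the variation of $G$ is multiplied by $\tilde y'$, and $\nabla^2\mathcal E$ varies by $O(\kappa R^{-A/3})$. With $\mathcal A=-G(0)^{-1}\nabla^2\mathcal E(0)$ we obtain
$$(\phi^2)'\le-R^{-9}\phi^2+R^C\kappa^{3/2}|a|^2,\qquad|a'-\chi\mathcal A\chi^{-1}a|\le R^{C-A/3}\kappa|a|+R^C\kappa^{3/4}\phi .$$
Since $R^C\kappa\ll R^{-9}$, a cone of the form $\phi\le R^{C}\kappa^{3/4}|a|$ is invariant.

The matrix $\mathcal A$ is self-adjoint for the scalar product given by $G(0)\ge1$. By (8) and $\ell_k\le R$, the initial Rayleigh quotient is at least $\lambda=c\kappa/R$. Conjugation by $\chi$ changes $G(0)$ by $O(R^{-5/2})$ and $\nabla^2\mathcal E(0)$ by $O(R^{-5/2}\kappa)$. Hence $\|a'-\mathcal Aa\|\lesssim R^{-5/2}\kappa\|a\|$ in the $G(0)$ norm. This implies (7), and the third step again gives the contradiction. ∎

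Let $\mathcal U(t)$ be the set of points within distance $\sqrt R$ of an unstable point. Let $\mathcal B$ be the set of times in the block at which a strongly unstable point exists.

**Lemma 7.2 (Total instability).** *With conditional probability at least $1-\exp(-cL^{0.3})$,*
$$\mathcal I:=\int_{\rm block}\int_{\mathcal U(t)}\kappa\,dx\,dt+L|\mathcal B|\le L^{2.9}.$$

*Proof.* Let $\iota(x,t)$ be the integrand of (6) for the window $[x-2R^B,x+2R^B]$. By (4), its integral over space and two blocks is at most $PL^{5/2}$.

Fix $x$ and a dyadic range of $\kappa$. Since $\kappa\tau=R^B$, Lemma 7.1 and Fubini's theorem bound the expected contribution of this range to $\int\kappa1_{\mathcal U}\,dt$ by $P\,\mathbb E\int\iota\,dt$. There are $O(\log L)$ ranges.

At a strongly unstable point $\tau\le P$, so (6) implies $\int_{t_0}^{t_0+P}D\ge1/P$. Hence $\mathbb E|\mathcal B|\le PL$. Altogether $\mathbb E\,\mathcal I\le L^{2.6}$.

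The same bound holds for the part of $\mathcal I$ after any integer stopping time, conditionally on the past. Moreover, $\mathcal I$ grows by $O(L)$ per unit time. Repeated use of Markov's inequality gives $\mathbb P(\mathcal I\ge3mL^{2.6})\le2^{-m}$. ∎

## 8 Verifying the bound on the sign defect

All arguments in this section are deterministic, and we assume $\mathcal I\le L^{2.9}$. Time integrals run from $t_0$ to the end of the block. Write
$$S=\int\sqrt D\,dt,\qquad Y=\iint|p|,\qquad\Lambda=\log L .$$

**Lemma 8.1 (Bounds at a fixed time).** *Let $t\notin\mathcal B$ and $D\le1/L$. Then $\|p\|_\infty\le R^{-A}+\sqrt{LD}$. Moreover, $\int|\xi|\lesssim\mathcal R$ and $\int g\lesssim\mathcal R+\int(|u|-1)_+$, where*
$$\mathcal R=\int p^2+R^{-1/2}\int|p|+L^{3/4}\big(\sqrt D+L^{-3/2}\big)+\int_{\mathcal U}\kappa .$$

*Proof.* Every interface point in the bulk has $\kappa\le R^{-A}$, whether or not it is quiet. This gives the first claim. All local quantities are bounded, so $|\xi|+g\lesssim\kappa$. We distinguish five kinds of points $x$.

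1. *Within distance $2L^{1/4}$ of the boundary.* By (3), $\kappa(x)\lesssim L^{-1}\int(|p|+|\xi|)+\sqrt{LD}$. The resulting small multiple of $\int|\xi|$ is absorbed.
2. *No interface point within distance $\sqrt R$.* By Lemma 6.1(b), $|\xi|\lesssim p^2+\delta$ and $g\lesssim p^2+\delta+(|u|-1)_+$. These bounds are trivial if $|p|+\delta\ge\kappa_0$.
3. *Within distance $\sqrt R$ of an interface point $x_0$ that is not quiet.* Here $\kappa(x)\lesssim R^{3B}\delta(x_0)$. Such points contribute at most $P(\sqrt{LD}+1/L)$.
4. *In $\mathcal U$.* These points give the last term of $\mathcal R$.
5. *Within distance $\sqrt R$ of a quiet point that is not unstable.* Either a gap adjacent to the nearest zero is longer than $R$, or one of the next $\lceil R^3\rceil$ gaps is longer than $R^4$. In the nearest such gap, let $I$ be the nearest subinterval of length $R$, respectively $R^4$. Quietness and Lemma 6.1(b) show that $\kappa(x)\lesssim|I|^{-1}\int_I|p|$. The points $x$ that use a given $I$ have measure $\lesssim R^{-1/2}|I|$, and the intervals $I$ have bounded overlap. The contribution is $\lesssim R^{-1/2}\int|p|$. ∎

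The equation has no maximum principle. The next lemma takes its place.

**Lemma 8.2 (Overshoot).** *If $E(t_0)\le eL$ with $e\lesssim1$, then*
$$\iint(|u|-1)_+\lesssim L^3\Big(\sqrt e+\Lambda^{-1}+\Lambda(S/L^2)^{2/3}\Big).$$

*Proof.* By symmetry it suffices to treat $(u-1)_+$. We work on the circle of length $2L$. Let $\hat w$ be the $L^2$ projection of $w$ onto the convex set $\{\hat w_x+\mu\le1\}$. Put $f=w-\hat w$, $Z=\|f\|$ and $V=\|(u-1)_+\|$.

The function $(1-\mu)x-\hat w$ is the derivative of the convex envelope of a primitive of $(1-\mu)x-w$. So there is an open set $O\supset\{u>1\}$ with $f_x=u-1$ on $O$ and $f=0$ outside $O$. In particular, $\int|f_x|\lesssim\sqrt L\,V$ and $Z\lesssim LV$. Since $0$ lies in the convex set, $(f,w)\ge0$. Therefore
$$ZZ'\le(f,j)=-\int_O(u-1)p .$$

Suppose first that $D\le1/L$, so that $u$ is bounded. On a component of $\{u>1\}$,
$$\int(u-1)p=\int u_x^2+(u-1)F'(u)\ge2\int(u-1)^2 .$$
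Next let $I$ be a component of $O\cap\{u<1\}$, and let $M_I=\int_I(1-u)$. At one endpoint of $I$ we have $u=1$, so $H-p=u_x^2/2\ge0$ there. By (3), $H-p\ge-C\sqrt{M_I}\,\|j\|_{L^2(I)}$ on $I$. For $x\in I$, Lemma 6.1(d) therefore forces
$$p(x)\lesssim\sqrt{M_I}\,\|j\|_{L^2(I)}+\int_{|y-x|\le C\Lambda}|j|+L^{-2}.\tag{13}$$

We multiply (13) by $1-u$ and integrate over all such $I$. The periodic function $f|f|$ increases only where $u>1$, so its total variation is $\lesssim ZV$. Hence $\sum M_I^2\lesssim ZV$, and the first term of (13) contributes $\lesssim(ZV)^{3/4}\sqrt D$.

The same variation bound gives $\|f(\cdot+C\Lambda)-f(\cdot-C\Lambda)\|^2\lesssim\Lambda ZV$. Since $(f_x)_-=(u-1)_+-f_x$, the second term contributes $\lesssim(\Lambda V+\sqrt{\Lambda ZV})\sqrt D$. Young's inequality now yields
$$ZZ'\le-V^2+C\big(Z^{6/5}D^{4/5}+\Lambda^2D+(\Lambda ZD)^{2/3}+L^{-3}\big).$$

Let $Z_0=\sqrt L/\Lambda$ and $Z_*=(Z^2+Z_0^2)^{1/2}$. We have
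$$V^2/Z_*\ge cV/L-CZ_0/L^2,\qquad Z^{1/5}D^{4/5}\lesssim(V/L)^{1/5}(\sqrt L\,D)^{4/5}.$$
Consequently,
$$Z_*'+cV/L\lesssim\sqrt L\,D+\Lambda L^{-1/6}D^{2/3}+Z_0/L^2 .$$
This also holds when $D>1/L$, since then $Z'\le\sqrt D\le\sqrt L\,D$ and $V\lesssim\sqrt L$.

Integrate in time, using (4), $Z(t_0)\lesssim L\sqrt{eL}$ and $\int D^{2/3}\lesssim S^{2/3}L^{1/3}$. The lemma follows from $\int(u-1)_+\lesssim\sqrt L\,V$. ∎

*Proof of Proposition 3.3(ii).* At times with $D>1/L$ we have $\int g\lesssim L^2D$. The other times in $\mathcal B$ contribute $O(L^{2.9})$. At the remaining times, Lemma 8.1 applies and gives $\int p^2\lesssim R^{-1}\int|p|+L^2D$. Together with Lemma 8.2,
$$\iint g\lesssim R^{-1/2}Y+L^3\Big(\sqrt e+\Lambda^{-1}+\Lambda(S/L^2)^{2/3}\Big).\tag{14}$$
Next we use
$$(1-|\mu|)|p|\le g-(u-\mu)p,\qquad-\int(u-\mu)p=\tfrac12(\|w\|^2)'+s\|w\|^2 .$$
These give $Y\lesssim\iint g+L^3$. With (14) and $S\lesssim L^2$, we obtain $Y\lesssim\Lambda L^3$.

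It remains to improve the bound on $S$. Let $d(t)=\operatorname{dist}(E_0,c_0\mathbb Z)$. The times with $D>R^{-2}/L$ have measure $\lesssim R^2L^2$. At all other times outside $\mathcal B$, we have $\int p^2\lesssim R^{-1}\int|p|$. Lemmas 6.2 and 8.1 thus give
$$\int d\,dt\lesssim R^{-1/2}Y+L^{2.9}\lesssim R^{-2/5}L^3 .$$
Let $\vartheta=R^{-1/5}$. The set $\{d>\vartheta\}$ has measure $\lesssim\vartheta L^3$.

On the other hand, $E_0$ ranges over an interval of length $O(L)$, in which the values with $d\le\vartheta$ have measure $O(\vartheta L)$. Multiply the inequality for $E_0'$ in (4) by the indicator of these values and integrate. This gives $\int_{\{d\le\vartheta\}}D\lesssim\vartheta L$.

The Cauchy–Schwarz inequality on the two sets yields $S\lesssim R^{-1/10}L^2$. Inserting this into (14) proves (ii). ∎

*Proof of Proposition 3.3(i).* Lemma 7.2 gives $|\mathcal B|\le L^{1.9}$. At the time in question, $\delta\le PL^{-1/4}$. So every interface point in the bulk has $\kappa\le R^{-A}$. By Lemma 6.1(c), the interface points have measure $o(L)$.

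Let $a_i$ be the lengths of the complementary intervals in the bulk. On each of them $|w_x|\ge\mu_1-|\mu|$, so $\sum a_i^3\lesssim\|w\|^2$. Each has an interface point as an endpoint. Hence
$$\int|p|\lesssim LR^{-A}+\|w\|\sqrt D+\sqrt L=o(L),$$
where $\sqrt L$ accounts for the complement of the bulk. By Lemma 6.1(b), $|u|=1+o(1)$ outside a set of measure $o(L)$.

Finally,
$$\int u_x^2+(u-\mu)F'(u)=-(w,j)=o(L).$$
The functions $(u-\mu)F'(u)$ and $F(u)$ both vanish at $\pm1$, and the first dominates the second for large $|u|$. Hence $E_0=o(L)$. ∎

## 9 Conclusion and future work

In both regimes, typical solutions from the homogeneous state fail to reach the global minimizer. Several questions remain open.

- The admissible size of $r$ in Theorem 1.1 depends on $\epsilon$. The threshold $1/12$ is not sharp: a formal one-mode calculation puts the loss of stability near $s=1/20$.
- Theorem 1.2 needs the kicks, and it covers an exponentially long but finite time. It does not identify the logarithmic wavelength observed in [15].
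- The range $\epsilon\ll\sigma<1/(12\epsilon^2)$, which includes fixed $\sigma$, lies between the two theorems.
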